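\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\A{\mathbb{A}}
\def\G{\mathbb{G}}
\def\O{\mathcal{O}}
\def\P{\mathbb{P}}
\def\R{\mathcal{R}}
\def\RR{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\bM{\mathbf{M}}
\def\bR{\mathbf{R}}
\def\<{\langle}
\def\>{\rangle}

\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Trop}{Trop}

\begin{document}

\title{Tropical realization spaces and quasi-affine schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that, for every weighted simplicial fan, the moduli functor of varieties with that tropicalization is represented by a quasi-affine scheme of finite type over the integers. Conversely, every quasi-affine scheme of finite type over the integers is isomorphic to the space of realizations, up to translation, of a two-dimensional weighted fan in $\RR^4$. The same universality holds for $d$-dimensional fans in $\RR^n$ if and only if $2 \leq d \leq n-2$.
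\end{abstract}

\maketitle

\section{Introduction}

A subvariety of a torus determines a weighted fan, its tropicalization, and the subvarieties with a given tropicalization form a moduli space. Katz and Payne constructed these moduli spaces as algebraic spaces over $\Z$. They proved that the spaces are schemes under a quasiprojectivity hypothesis, and that all singularity types occur on them \cite{KP}. Here we remove the hypothesis and determine, up to a torus factor, exactly which schemes occur.

Let $T$ be a split torus with cocharacter lattice $N \cong \Z^n$. A \emph{weighted fan} $(\Delta,w)$ of dimension $d$ consists of a simplicial fan $\Delta$ of pure dimension $d$ in $N_\RR$ and a positive integer $w(\sigma)$ for each maximal cone $\sigma$. We write $X(\Delta)$ for the associated toric variety and $V(\sigma)$ for its orbit closures.

\begin{definition}[\cite{KP}]
For a scheme $B$, let $\R_{\Delta,w}(B)$ be the set of subschemes $Y \subset X(\Delta) \times B$, flat and proper over $B$, whose geometric fibers are integral of dimension $d$ and meet each $V(\sigma)$, for $\sigma$ maximal, with intersection number $w(\sigma)$. Such a $Y$ is a \emph{family of tropical realizations} of $(\Delta,w)$.
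\end{definition}

\noindent Over a field, these are the closures of the subvarieties of $T$ with tropicalization $(\Delta,w)$. By Theorem~1.2 of \cite{KP}, the functor $\R_{\Delta,w}$ is represented by a scheme of finite type if $X(\Delta)$ is quasiprojective. In Section~\ref{representability} we drop the hypothesis and strengthen the conclusion.

\begin{theorem} \label{quasi-affine}
For every weighted fan $(\Delta,w)$, the functor $\R_{\Delta,w}$ is represented by a quasi-affine scheme $\bR_{\Delta,w}$ of finite type over $\Z$.
\end{theorem}

The torus acts on the \emph{tropical realization space} $\bR_{\Delta,w}$ by translations. Apart from this action, Theorem~\ref{quasi-affine} is the only restriction on these spaces.

\begin{theorem} \label{universal}
Let $S$ be a quasi-affine scheme of finite type over $\Z$. Then there is a unimodular two-dimensional weighted fan $(\Delta,w)$ in $\RR^4$ with a $T$-equivariant isomorphism
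\[
\bR_{\Delta,w} \cong S \times T,
\]
where $T$ acts trivially on $S$.
\end{theorem}

\noindent Thus $S \times \G_m^4$ is a tropical realization space if and only if $S$ is quasi-affine of finite type over $\Z$. For instance, the realizations of a fan up to translation can form the scheme $\Spec \Z/p^e$, or the spectrum of the ring of integers in any number field. The example $S = \A^2 \smallsetminus 0$ shows that tropical realization spaces need not be affine.

The closest earlier statement comes from matroids. Lafforgue's form \cite[Th\'eor\`eme~I.14]{Lafforgue} of Mn\"ev's Universality Theorem \cite{Mnev} gives, for affine $S$, a matroid whose realization space is an open subset of some $S \times \A^r$ that surjects onto $S$; see also \cite{LeeVakil}. Katz and Payne showed that the tropical realization space of the matroid fan is a torus torsor over this open set \cite[Theorem~1.4]{KP}. This recovers $S$ up to a smooth cover, using a torus whose dimension grows with $S$. In fixed ambient dimension, Vakil showed that all singularity types occur on Hilbert schemes of surfaces in $\P^4$ \cite{Vakil}.

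Both dimensions in Theorem~\ref{universal} are as small as possible. The full range is the following.

\begin{theorem} \label{range}
Let $0 \leq d \leq n$.
\begin{enumerate}
\item If $2 \leq d \leq n-2$ then, for every quasi-affine scheme $S$ of finite type over $\Z$, some $d$-dimensional weighted fan in $\RR^n$ has tropical realization space $S \times T/T_0$, where $T_0$ is a subtorus of dimension $d-2$.
\item Otherwise, every $d$-dimensional weighted fan in $\RR^n$ that is realizable over some field is realizable in characteristic zero.
\end{enumerate}
\end{theorem}

The surfaces in Theorem~\ref{universal} are graphs of rational maps from $\G_m^2$ to $\G_m^2$. The zeros and poles of these maps are plane curves with prescribed Newton polygons and prescribed orders of contact at infinity, and in Section~\ref{diagrams} we call such a prescription a diagram. In Section~\ref{fans} we construct a fan that records a diagram but does not record how the curves meet inside $\G_m^2$. Accidental incidences, which force the passage to an open set in the matroid construction, therefore do no harm. In Section~\ref{encoding} we encode an arbitrary quasi-affine scheme in a diagram.

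\begin{remark}
The fans that Katz and Payne use to prove Murphy's Law \cite[Theorem~1.7]{KP} have all weights equal to one, and their realizations are smooth. We claim neither property for the fans in Theorem~\ref{universal}. Their weights are equal to one outside a single plane in $\RR^4$.
\end{remark}

\smallskip

\noindent \textbf{Conventions.} Fields carry the trivial valuation. Functors are tested on schemes locally of finite type over $\Z$, and $A$ denotes a finitely generated ring. Varieties are geometrically integral.

\section{Representability} \label{representability}

We recall some facts from \cite[Section~2]{Tevelev} and \cite[Section~2]{KP}. Let $Y^\circ$ be a $d$-dimensional subvariety of $T$. Its closure $Y$ in $X(\Delta)$ is proper if and only if $\Trop(Y^\circ) \subset |\Delta|$. In this case the numbers $(V(\sigma) \cdot Y)$ are the tropical multiplicities, so they are nonnegative and balanced. The maximal cones on which they are positive make up $\Trop(Y^\circ)$, and $Y$ meets only the orbits of these cones and their faces. In particular, refining $\Delta$ does not change the field valued points of $\R_{\Delta,w}$.

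By \cite[Proposition~3.1]{KP}, the functor $\R_{\Delta,w}$ is open in the Hilbert functor of a complete toric variety. It is therefore a separated algebraic space $\bR = \bR_{\Delta,w}$, locally of finite type over $\Z$ \cite[Corollary~6.2]{Artin}.

\begin{lemma} \label{finite type}
The algebraic space $\bR$ is of finite type.
\end{lemma}

\begin{proof}
Choose a simplicial refinement of $\Delta$ whose toric variety is quasiprojective. Its realization space $\bR'$ is of finite type, by \cite[Theorem~1.2]{KP}. Let $B \subset \bR'$ be an integral closed subscheme. Intersect the universal family over $B$ with $T \times B$ and take the closure in $X(\Delta) \times B$. The generic fiber is the closure of a realization of $(\Delta,w)$, so by generic flatness and constructibility we get a family of tropical realizations over a dense open subset of $B$. By noetherian induction, there is a scheme of finite type that surjects onto $\bR$.
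\end{proof}

We construct functions on $\bR$ by taking norms along a generic projection. Generic projections go back to Bieri and Groves \cite{BG}. The norms play the role of Chow forms, which Katz used to study realization spaces over valued fields in the quasiprojective case \cite{Katz}. Fix a surjection $N \rightarrow \Z^d$ that is injective on each cone of $\Delta$, and let $\phi: T \rightarrow T'$ be the induced map of tori.

\begin{lemma} \label{finite}
Let $Y$ be a family of tropical realizations over $A$, and let $Y^\circ = Y \cap T_A$. Then $\phi: Y^\circ \rightarrow T'_A$ is finite, and it is flat over an open set $V$ whose complement has codimension at least two in every fiber of $T'_A$.
\end{lemma}

\begin{proof}
Let $y$ be a point of $Y^\circ$ over the fraction field of a discrete valuation ring, and suppose $\phi(y)$ extends over the ring. Since $Y$ is proper over $A$, the point $y$ extends to $Y$, so its valuation lies in $|\Delta|$. This valuation maps to zero in $\Z^d$ and hence is zero. Therefore the extension lies in $Y^\circ$. So $\phi$ is proper and affine, and hence finite.

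Each fiber of $Y^\circ$ is integral of dimension $d$, so its coordinate ring is torsion free over that of $T'$, and hence is locally free in codimension one. The second claim follows from the fiberwise criterion for flatness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quasi-affine}]
Keep the notation of Lemma~\ref{finite}, and let $f = \sum c_u \chi^u$ be a finite sum of characters of $T$ with indeterminate coefficients. The norm of $f$ under $\phi$ is a polynomial in the $c_u$ with coefficients in $\O(V)$. Since $T'_A$ has depth at least two along the complement of $V$, we have $\O(V) = A[\Z^d]$. Expanding in monomials gives a collection of elements of $A$ whose formation commutes with base change. These define global functions on $\bR$.

Over a field, the norm of a Laurent polynomial is zero exactly when the polynomial vanishes on $Y^\circ$. Hence these functions, for all finite sets of characters, separate the geometric points of $\bR$. By Lemma~\ref{finite type}, $\bR \times \bR$ is noetherian, so finitely many of them suffice. They define a separated quasi-finite morphism of finite type from $\bR$ to an affine space. Such a morphism of algebraic spaces is quasi-affine \cite[Theorem~II.6.15]{Knutson}, and the theorem follows.
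\end{proof}

\section{Diagrams of polygons} \label{diagrams}

Let $T_1 = \Spec \Z[x^{\pm 1}, y^{\pm 1}]$, with cocharacter lattice $N_1$. By a \emph{polygon} we mean a convex lattice polygon or lattice segment in $\RR^2$ all of whose edges have lattice length one. Each edge has a primitive inner normal $\nu \in N_1$ and a counterclockwise \emph{edge vector}, and these determine each other. A segment has two edges, with opposite normals. The \emph{height} of a lattice point above an edge is its lattice distance from that edge, measured by $\nu$.

A Laurent polynomial $f$ over $A$ has \emph{Newton polygon} $P$ if it is supported in $P$ and its coefficients at the vertices are units. Given an edge of $P$ with inner normal $\nu$, choose monomial coordinates $\xi, \eta$ on which $\nu$ takes the values $1, 0$. After division by a monomial,
\[
f = \alpha + \beta \eta + (\mbox{terms divisible by } \xi),
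\]
with $\alpha$ and $\beta$ units. By Hensel's Lemma there is a unique $\varphi \in A[[\xi]]^\times$ with $f(\xi,\varphi) = 0$, the \emph{branch} of $f$ at $\nu$. Suppose $f'$ also has an edge with inner normal $\nu$, with branch $\varphi'$. For $c \geq 1$, we say that $f$ and $f'$ have \emph{contact $c$} at $\nu$ if
\[
\varphi - \varphi' \in \xi^c A[[\xi]]^\times.
\]
Equivalently, $f'(\xi,\varphi)$ is $\xi^c$ times a unit. This does not depend on the coordinates.

\begin{definition}
Let $(P_i)_{i \in I}$ be a finite family of polygons, where $I$ may contain a pair of distinguished indices $+$ and $-$. Let $I_\nu$ be the set of $i$ such that $P_i$ has an edge with inner normal $\nu$. A \emph{diagram} is such a family, with a positive integer $c_\nu$ whenever $\# I_\nu \geq 2$, satisfying the following conditions.
\begin{enumerate}
\item Either $\# I_\nu \leq 2$ and $I_\nu \neq \{+,-\}$, or $I_\nu = \{i,+,-\}$ and $c_\nu = 1$.
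\item The indices other than $\pm$ can be colored black and white so that no two of the same color lie in one $I_\nu$.
\end{enumerate}
A \emph{solution} over $A$ is a family of Laurent polynomials $f_i$ with Newton polygons $P_i$, each taken up to a scalar, such that
\begin{enumerate}
\item[(a)] $f_i$ and $f_j$ have contact $c_\nu$ at $\nu$, for distinct $i, j \in I_\nu$ with $\{i,j\} \neq \{+,-\}$;
\item[(b)] $f_+$ and $f_-$ have no common factor over any residue field of $A$.
\end{enumerate}
\end{definition}

\noindent We fix the scalars by setting one vertex coefficient of each $f_i$ equal to one. Condition (a) is locally closed. Condition (b) is open, since it says that two curves in a complete toric surface have finite intersection. So the solutions are represented by a scheme $\bM$ of finite type, on which $T_1$ acts by translating the curves $f_i = 0$.

An edge with inner normal $\nu$ is \emph{free} if $\# I_\nu = 1$. To \emph{attach} a polygon to it, with contact $c$, is to add a polygon having the same edge vector and to set $c_\nu = c$. Most of our contact conditions are computed by the following lemma.

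\begin{lemma} \label{rows}
Suppose the Newton polygons of $f$ and $f'$ have a common edge $E$ and lie in a triangle with edge $E$, and suppose $f$ and $f'$ have the same coefficient at one endpoint of $E$. Then they have contact $c$ along $E$ if and only if $f - f'$ has no terms of height less than $c$, and has a term of height $c$ with unit coefficient.
\end{lemma}

\begin{proof}
The triangle contains at most one lattice point of each positive height, so $f' - f$ has at most one term of each height. On the branch $\varphi$ of $f$, a monomial of height $r$ becomes $\xi^r$ times a unit. The lemma follows, since $f'(\xi,\varphi) = (f'-f)(\xi,\varphi)$.
\end{proof}

\section{Tropical realizations of diagram fans} \label{fans}

Let $T_2 = \G_m^2$, with cocharacter lattice $N_2 = \Z^2$, and let $T = T_1 \times T_2$.

\begin{proposition} \label{diagram to fan}
For every diagram whose solution scheme $\bM$ is nonempty, there is a unimodular two-dimensional weighted fan $(\Delta,w)$ in $(N_1 \oplus N_2)_\RR$ and an isomorphism $\bR_{\Delta,w} \cong \bM \times T_2$. The torus $T_2$ acts by translation on the second factor, and the projection to $\bM$ is $T_1$-equivariant.
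\end{proposition}

We begin with the fan. For $i \neq \pm$, choose distinct integers $n_i$, odd when $i$ is black and even when $i$ is white, and set
\[
v_i = (1,n_i), \qquad v_\pm = (0, \pm 1).
\]
Choose $L \geq \max |n_i|$, and let $\Sigma_2$ be the subdivision of a half plane in $(N_2)_\RR$ with rays $(0,\pm 1)$ and $(1,l)$, for all integers $|l| \leq L$. Let $\Sigma_1$ be a complete unimodular fan in $(N_1)_\RR$ whose rays include the inner normals of all the $P_i$. For each ray $\nu$ of $\Sigma_1$, put $c_\nu = 0$ if $\# I_\nu \leq 1$, and define
\[
\psi(\nu) = \sum_{i \in I} \big(\min_{P_i} \nu\big)\, v_i, \qquad e_r(\nu) = \Big(\nu, \ \psi(\nu) + r \sum_{i \in I_\nu} v_i \Big) \quad \mbox{for } 0 \leq r \leq c_\nu.
\]
Let $\widetilde \Delta$ be the fan whose maximal cones are
\begin{itemize}
\item the maximal cones of $\Sigma_2$;
\item $\< e_0(\nu), e_0(\nu') \>$, for each maximal cone $\<\nu,\nu'\>$ of $\Sigma_1$;
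\item $\< e_{r-1}(\nu), e_r(\nu) \>$ for $1 \leq r \leq c_\nu$, and $\< e_{c_\nu}(\nu), v_i \>$ for $i \in I_\nu$.
\end{itemize}
The coloring ensures that $\sum_{i \in I_\nu} v_i$ is primitive when $I_\nu$ is nonempty, so $\widetilde \Delta$ is unimodular. Let $Z = X(\Sigma_1)$, with boundary curves $B_\nu$. Let $\pi: X(\widetilde \Delta) \rightarrow Z$ be the projection, and write $D_\rho$ for the divisor of a ray $\rho$ of $\widetilde \Delta$. Then
\begin{equation} \label{pullback}
\pi^* B_\nu = \sum_r D_{e_r(\nu)}.
\end{equation}

Let $(f_i)$ be a solution over $A$ and let $\tau \in T_2(A)$. If there are no distinguished indices, put $f_\pm = 1$. Each $f_i$ cuts out a relative Cartier divisor $C_i$ on $Z_A$ that avoids the fixed points. It meets $B_\nu$ transversally in a section if $i \in I_\nu$, and is disjoint from $B_\nu$ otherwise. No two of the $C_i$ have a common component in any fiber. Indeed, such a component would meet the boundary, and the two branches there would be equal, so (a) or (b) would fail. Let $\Gamma$ be the graph of
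\[
F = \tau \prod_i f_i^{v_i} : U \longrightarrow T_2, \qquad U = (T_1)_A \smallsetminus \textstyle\bigcup C_i,
\]
and let $Y$ be the scheme theoretic closure of $\Gamma$ in $X(\widetilde \Delta)_A$.

Call a closed subscheme of an open subset of $X(\widetilde \Delta)_A$ \emph{good} if it is flat over $A$, it agrees with $\Gamma$ over $U$, and $\Gamma$ is scheme theoretically dense in each of its geometric fibers. This property is preserved by base change. Since the associated points of a flat family are associated points of fibers, a good subscheme coincides with $Y$ on the given open set.

\begin{lemma} \label{interior}
Over $(T_1)_A$, the scheme $Y$ is good and proper.
\end{lemma}

\begin{proof}
The preimage of $T_1$ is $T_1 \times X(\Sigma_2)$. The first coordinate of $T_2$ gives a proper map $X(\Sigma_2) \rightarrow \A^1$, and on $Y$ it equals a constant times the regular function $\prod_{i \neq \pm} f_i$. So $Y$ is proper over $(T_1)_A$.

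To see that $Y$ is good, we may assume $\tau = 1$. On the chart of $\<(1,l),(1,l+1)\>$, put
\[
G_- = \prod_{n_i \leq l} f_i, \quad G_+ = \prod_{n_i > l} f_i, \quad H_- = f_- \prod_{n_i \leq l} f_i^{l-n_i}, \quad H_+ = f_+ \prod_{n_i > l} f_i^{n_i-l-1}.
\]
The two coordinates of the chart restrict to $a = G_+H_+/H_-$ and $b = G_-H_-/H_+$ on $\Gamma$. Let $Y'$ be cut out by the $2 \times 2$ minors of
\[
\begin{pmatrix} a & H_+ & G_- \\ G_+ & H_- & b \end{pmatrix}.
\]
Then $Y'$ agrees with $\Gamma$ over $U$. Pass to a geometric fiber over $A$. The equation $ab = G_-G_+$ shows that the fibers of $Y' \rightarrow T_1$ have dimension at most one. Outside the finite set where two of the $f_i$ vanish, one of $G_-H_-$ and $G_+H_+$ is nonzero, and then the equations determine $a$ and $b$. So $Y' \smallsetminus \Gamma$ has dimension at most one, and $Y'$ has codimension two. By the Hilbert--Burch Theorem \cite[Theorem~20.15]{Eisenbud}, the complex $0 \rightarrow \O^2 \rightarrow \O^3 \rightarrow \O$ given by the matrix and its minors resolves $\O_{Y'}$. Hence the fiber is Cohen--Macaulay of pure dimension two, and $\Gamma$ is scheme theoretically dense in it. Since this complex of free modules is a resolution in every fiber, $Y'$ is flat over $A$.

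On the chart of $\<(1,L),(0,1)\>$, the same argument applies to the complete intersection
\[
a = \prod_{i \neq \pm} f_i, \qquad b f_- \prod_{i \neq \pm} f_i^{L-n_i} = f_+.
\]
The remaining chart is symmetric.
\end{proof}

\noindent The choice of $\Sigma_2$ was guided by the Cohen--Macaulay criterion of Peeva and Sturmfels for lattice ideals of codimension two \cite{PS}.

\begin{lemma} \label{boundary}
The scheme $Y$ is good and proper over a neighborhood of each boundary point of $Z_A$. If $\sigma$ is a maximal cone of $\widetilde \Delta$ not in $\Sigma_2$, then each geometric fiber of $Y$ meets $V(\sigma)$ in a single reduced point.
\end{lemma}

\begin{proof}
Let $W$ be a small neighborhood of a boundary point. Translation by a morphism $W \rightarrow T_2$ is an automorphism of $\pi^{-1}(W)$ over $W$, so we may disregard units in the formula for $F$. If the point lies on no $C_i$, then $F$ becomes a monomial map, and $\Gamma$ extends to a section over $W$ in the chart of a cone $\<e_0(\nu), e_0(\nu')\>$. This case includes the fixed points.

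Suppose the point lies in $B_\nu \cap C_i$. Write $c = c_\nu$ and $e_r = e_r(\nu)$. After a shear of $N_1 \oplus N_2$, we may assume that $\psi(\nu) = 0$ and $F = \prod_{j \in I_\nu} f_j^{v_j}$, where each $f_j$ is replaced by any local equation of $C_j$. If $I_\nu = \{i\}$, then $\Gamma$ extends to a section in the chart of $\<e_0,v_i\>$, and the claims are clear.

Suppose $I_\nu = \{i,j\}$. By the contact condition we can choose local equations $f_i = t$ and $f_j = t + \xi^c$. The map $(\xi,t)$ is \'etale, so we may replace $W$ by $\Spec A[\xi,t]$. In a suitable basis of $N_2$ we have $v_i = (1,0)$ and $v_j = (1,m)$, where $m = |\det(v_i,v_j)|$ is odd. Then
\[
F = \big( t(t+\xi^c), \ (t+\xi^c)^m \big).
\]
Let $\widetilde W \rightarrow W$ be the sequence of $c$ blowups that separates $C_i$ from $C_j$. Let $E_0$ be the strict transform of $B_\nu$, and let $E_1, \ldots, E_c$ be the exceptional curves. The $E_r$ form a chain, and the strict transforms $\widetilde C_i$ and $\widetilde C_j$ meet $E_c$ transversally in disjoint sections. The orders of $(\xi,F)$ along $E_r$, $\widetilde C_i$ and $\widetilde C_j$ are $e_r$, $v_i$ and $v_j$. So $\Gamma$ extends to a proper map $\widetilde W \rightarrow \pi^{-1}(W)$ with image $Y$, and these curves are the pullbacks of the $D_\rho$. For $0 < r < c$, the curve $E_r$ has coordinate $s = t/\xi^r$, and its open part maps to the orbit of $e_r$ by $(s^2,s^m)$. This is an embedding because $m$ is odd. Therefore, outside the orbit of $e_c$, each nonempty geometric fiber of $\widetilde W \rightarrow Y$ is a reduced point, and the map is an isomorphism near such a fiber.

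It remains to treat the chart of the ray $e_c$. Put $s = t/\xi^c$, $q = s(s+1)$ and $R = A[\xi,q^{\pm 1}]$. The preimage of the chart in $\widetilde W$ has coordinate ring $R \oplus Rs$. Write $(s+1)^m = \alpha(q) + \beta(q)s$ with $\alpha, \beta \in \Z[q]$. Evaluating at $s = 0$ and $s = -1$ gives $\beta(0) = 1$. The coordinate ring of $Y$ is the $R$-algebra generated by $\xi^c s$ and $(s+1)^{\pm m}$, which is
\begin{equation} \label{conductor}
R \oplus (\xi^c, \beta)\, s.
\end{equation}
The quotient $R/(\xi^c,\beta)$ is flat over $A$, because $\xi^c, \beta$ is a regular sequence in every fiber. So the ring \eqref{conductor} is flat over $A$, and each of its fibers injects into the corresponding fiber of $R \oplus Rs$. Hence $Y$ is good.

Finally, suppose $I_\nu = \{i,+,-\}$. We can take $f_i = t$ and $f_\pm = t + \beta_\pm \xi$, with $\beta_\pm$ units on $W$. In the basis $v_i, v_+$ we have $F = (t, f_+/f_-)$. Let $\widetilde W$ be the blowup of $W$ along $\xi = t = 0$. In the union of the charts of the four maximal cones containing $e_1$, the locus where the first coordinate equals $t$ is
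\[
\big(\widetilde W \times \P^1\big) \smallsetminus \big( (\widetilde B_\nu \cup \widetilde C_i) \times \{0,\infty\} \big).
\]
The pencil spanned by $\widetilde C_+$ and $\widetilde C_-$ has no fixed curve in any fiber. So its total space is a relative Cartier divisor in $\widetilde W \times \P^1$, and $\Gamma$ is scheme theoretically dense in each of its fibers. This divisor is proper over $W$, and it lies in the displayed open set because $\widetilde C_\pm$ are disjoint from $\widetilde B_\nu \cup \widetilde C_i$. Hence it is good. Its intersections with the four $V(\sigma)$ are the intersections of the exceptional curve with $\widetilde B_\nu$, $\widetilde C_i$, $\widetilde C_+$ and $\widetilde C_-$, which are reduced points in each fiber.
\end{proof}

By the two lemmas, $Y$ is flat and proper over $A$, has integral geometric fibers, and commutes with base change. The tropicalization of each fiber is a balanced weight $w$ on $\widetilde \Delta$ that equals one outside $\Sigma_2$. The balancing conditions at $(0,-1), (1,-L), \ldots, (1,L)$ successively determine the remaining weights, so $w$ is the same for all solutions. Let $\Delta \subset \widetilde \Delta$ consist of the cones of positive weight and their faces. Then $Y$ lies in $X(\Delta)_A$, and we have constructed a morphism
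\begin{equation} \label{morphism}
\bM \times T_2 \longrightarrow \bR_{\Delta,w}.
\end{equation}

A morphism between schemes of finite type over $\Z$ is an isomorphism if it is bijective on points over every finite local ring, since it is then \'etale, radicial and surjective. So, for the next two lemmas, let $A$ be a finite local ring with residue field $k$, and let $Y$ be an arbitrary family of tropical realizations of $(\Delta,w)$ over $A$.

\begin{lemma} \label{graph}
The family $Y$ is the closure of the graph of $\tau \prod f_i^{v_i}$, for some $\tau \in T_2(A)$ and Laurent polynomials $f_i$ with Newton polygons $P_i$ that satisfy condition {\rm (b)}.
\end{lemma}

\begin{proof}
The preimage under $\pi$ of a fixed point of $Z$ is $V(\sigma)$, for a cone $\sigma = \<e_0(\nu),e_0(\nu')\>$ of weight one. So $Y_k \rightarrow Z_k$ has degree one, and is an isomorphism outside a finite subset of $Z_k$. By flatness, $Y \rightarrow Z_A$ is an isomorphism over the complement $V$ of this finite set.

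Each $D_\rho$ restricts to a relative effective Cartier divisor on $Y$, and hence on $V$. We extend it to $Z_A$. The complex $R\pi_* \O_Y(D_\rho)$ is perfect, because $Y$ is flat over $A$ and $Z_k$ is regular. Its determinant \cite{KM} is a line bundle extending $\O_V(D_\rho)$. The defining section extends as well, since $Z_A$ has depth two at closed points. Let $D'_\rho$ be the resulting relative effective Cartier divisor on $Z_A$. Its special fiber is $\pi_*(D_\rho \cdot Y_k)$.

Unless $\rho$ is one of the $e_0(\nu)$, the divisor $D'_\rho$ avoids the fixed points. For $r > 0$, the divisor $D'_{e_r(\nu)}$ is also supported in $B_\nu$, so it is zero. Then $D'_{e_0(\nu)} = B_\nu$, by \eqref{pullback}. For $\rho$ in $\Sigma_2$, the projection formula and \eqref{pullback} show that $(D'_\rho \cdot B_\nu)$ is one if $\rho = v_i$ with $i \in I_\nu$, and is zero otherwise. So $D'_\rho = 0$ unless $\rho$ is one of the $v_i$. A line bundle on $Z_A$ is determined by its degrees on the $B_\nu$, since this holds on $Z_k$ and $H^1(Z_k,\O) = 0$. Therefore $C_i = D'_{v_i}$ is cut out by a Laurent polynomial $f_i$ with Newton polygon $P_i$.

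It follows that each character $\chi^\mu$ of $T_2$ has the same Cartier divisor on $V$ as $\prod f_i^{\<\mu,v_i\>}$. The ratio is a unit in $\O(V) = A$, and these units define $\tau$. Since $Y$ is flat with integral special fiber, it is the closure of the graph. Finally, $D_{v_+}$ and $D_{v_-}$ are disjoint, so $C_+ \cap C_-$ misses $V$ and is finite.
\end{proof}

\begin{lemma} \label{contact}
The polynomials $f_i$ constructed in Lemma~\ref{graph} satisfy condition {\rm (a)}.
\end{lemma}

\begin{proof}
Let $i, j \in I_\nu$ be as in (a), ordered so that $i = \pm$ if $\# I_\nu = 3$. Write $c = c_\nu$, $e_c = e_c(\nu)$ and $m = |\det(v_i,v_j)|$. Let $\varphi_i$ and $\varphi_j$ be the branches at $\nu$, and put
\[
\theta = (\varphi_i - \varphi_j)/\xi^c \in A((\xi)).
\]
We must show that $\theta \in A[[\xi]]^\times$.

First, we claim that $\theta^m \in A[[\xi]]^\times$. The cone $\sigma = \<e_c,v_i\>$ has weight one, so $Y_k$ meets $V(\sigma)$ in a reduced $k$-point at which $Y_k$ is regular \cite[Proposition~7.2]{Fulton}. The completed local ring of $Y \cap D_{v_i}$ at this point is therefore $A[[\xi]]$. Since $D_{v_i}$ agrees with $C_i$ over $V$, the function $\eta$ restricts to $\varphi_i$ in this ring. Let $\mu$ be the character of $T_2$ with $\<\mu,v_i\> = 0$ and $\<\mu,v_j\> = m$. Dividing $\chi^\mu$ by the appropriate power of $\xi$ gives a character of $T$ that is invertible on the chart of $\sigma$. By Lemma~\ref{graph}, its restriction to $Y$ is a unit times $(f_j/\xi^c)^m$, where $f_j$ is normalized to be a local equation of $C_j$. Its image in $A[[\xi]]^\times$ is a unit times $\theta^m$, which proves the claim.

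If $A = k$ then the lemma follows. So $Y_k$ is one of the surfaces described in Lemma~\ref{boundary}, and the reduction $\overline \theta$ lies in $k[[\xi]]^\times$. If $m$ is invertible in $k$ then we are also done, because $\theta^m$ has a unique $m$th root lifting $\overline \theta$ in each of the rings $A[[\xi]]$ and $A((\xi))$.

Otherwise $k$ has odd characteristic and $I_\nu = \{i,j\}$, with $i, j \neq \pm$. Since $m$ is odd, it is enough to show that $\theta^2 \in A[[\xi]]^\times$. Put
\[
s = (\eta - \varphi_i)/\xi^c, \qquad q = s(s+\theta).
\]
Up to a unit of the completed local ring of $Z_A$, the function $q$ equals $f_if_j/\xi^{2c}$, and hence equals a character that is invertible on the chart of $e_c$. On the exceptional curve $E_c$ of $\widetilde W_k$, it restricts to $s(s + \overline \theta(0))$. Let $o \in Y_k$ be the image of the critical point $s_0 = -\overline \theta(0)/2$. No other point of $E_c$ has the same value of $q$, so $o$ has only one preimage. Let $\Lambda$ be the completed local ring of $Y$ at $o$. By \eqref{conductor}, $\Lambda \otimes k$ has finite colength in $k[[\xi,s-s_0]]$.

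Lift $q(o)$ to $q_0 \in A$, and let $R = A[[\xi,q-q_0]]$. The ring $k[[\xi,s-s_0]]$ is free over $R \otimes k$ with basis $1, s$. Since $\Lambda$ is flat over $A$, it follows that $\Lambda$ is finite over $R$, has a finite free resolution, and is locally free of rank two on the punctured spectrum of $R$. The resolution trivializes its determinant there. So the discriminant of $\Lambda$ is a function on the punctured spectrum, and extends to an element $\delta \in R$. Its reduction is a unit times $\overline \theta{}^2 + 4q$, so $R/\delta \cong A[[\xi]]$ by Weierstrass preparation. Over $R[1/\xi]$ the elements $1, s$ form a basis of $\Lambda[1/\xi]$, with discriminant $\theta^2 + 4q$. Therefore $\theta^2 = -4q$ in $R[1/\xi]/\delta = A((\xi))$. The right hand side is a unit of $A[[\xi]]$, as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{diagram to fan}]
By Lemmas~\ref{graph} and \ref{contact}, the morphism \eqref{morphism} is surjective on points over every finite local ring. It is also injective. Indeed, if $Y$ is constructed from $(f_i)$ and $\tau$, then it is a section of $\pi$ near each generic point of $C_i$, and $D_{v_i}$ pulls back to $C_i$ there. So $D'_{v_i} = C_i$, which recovers the $f_i$ and then $\tau$. Hence \eqref{morphism} is an isomorphism. The statements about the torus actions are immediate from the formula for $F$.
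\end{proof}

\section{Universality for diagrams} \label{encoding}

\begin{proposition} \label{scheme to diagram}
For every quasi-affine scheme $S$ of finite type over $\Z$, there is a diagram whose solution scheme is $T_1$-equivariantly isomorphic to $S \times T_1$.
\end{proposition}

The proof has three steps. We first build diagrams that have a single solution up to translation. We use these to set any chosen coefficients of a polynomial equal to zero or one. Finally, we encode the equations of $S$ in one product of two polynomials.

Let $e, e'$ be a basis of $\Z^2$, and let $p$ and $q$ be distinct coprime positive integers. Consider the pentagon with edge vectors
\[
e, \qquad pe + e', \qquad qe' - pe, \qquad -e - qe', \qquad -e'.
\]
We call the third edge \emph{long}. Attach a segment to each of the five edges, with respective contacts
\[
q+1, \qquad 1, \qquad pq + \min(p,q), \qquad 1, \qquad p+1.
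\]

\begin{lemma} \label{pentagon}
The solution scheme of this diagram is equivariantly isomorphic to $T_1$. In the solution corresponding to $t$, the segment in direction $u$ cuts out the curve $\chi^u = -\chi^u(t)$ if $u$ is the long edge, and the curve $\chi^u = \chi^u(t)$ otherwise.
\end{lemma}

\begin{proof}
In suitable coordinates the vertices are $(0,0)$, $(1,0)$, $(p+1,1)$, $(1,q+1)$ and $(0,1)$. Since $pq > 1$, the pentagon lies in a triangle on its long edge. Above this edge, the vertices $(1,0)$ and $(0,1)$ have heights $pq+p$ and $pq+q$, and every lattice point that is not a vertex has height at most $pq$. By Lemma~\ref{rows}, the contact condition on the long edge determines its segment and says that the polynomial $f$ of the pentagon is supported on the vertices. After scaling and a unique translation,
\[
f = 1 - x - y + \alpha x^{p+1}y + \beta xy^{q+1}.
\]
Now $f(1,y) = (\alpha-1)y + \beta y^{q+1}$ and $f(x,1) = (\beta-1)x + \alpha x^{p+1}$, so the first and last contact conditions say that $\alpha = \beta = 1$. Along each of the other two edges, the constant term is the only term of height one, so the contact condition just determines the segment. The five curves can be read off from $f$.
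\end{proof}

An \emph{outlet} of a diagram is the edge vector of a free edge of a segment. A segment attached to an edge with vector $u$ has outlet $-u$. Suppose $a$ and $b$ are outlets that form a basis of $\Z^2$. We can attach a pentagon to both of them, together with its three remaining segments, in the following two ways. The outlet coming from the long edge is listed last.
\begin{enumerate}
\item[(I)] Take $e = a$ and $pe + e' = b$. The new outlets are $b - pa$, \ $a + q(b-pa)$, and $pa - q(b-pa)$.
\item[(II)] Take $e = a$ and $-e' = b$. The new outlets are $b - pa$, \ $a - qb$, and $pa + qb$.
\end{enumerate}
By Lemma~\ref{pentagon}, each solution extends uniquely. The point $t$ of the new pentagon is the intersection point of the curves of $a$ and $b$.

\begin{lemma} \label{frame}
Let $u_1, \ldots, u_r$ be pairwise nonparallel primitive vectors, and let $\Phi$ be a finite set of primitive vectors parallel to none of them. There is a diagram of black pentagons and white segments with the following properties.
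\begin{enumerate}
\item No edge is parallel to a vector in $\Phi$, and each $u_j$ is an outlet.
\item The solution scheme is equivariantly isomorphic to $T_1$, and in the solution corresponding to $t$ the segment of $u_j$ cuts out $\chi^{u_j} = -\chi^{u_j}(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with two segments whose outlets $a, b$ form a basis and are not parallel to any of the given vectors. Let $t_0$ be the intersection point of their curves. Define $\epsilon \in T_1(\Z)$ by $\chi^a(\epsilon) = 1$ and $\chi^b(\epsilon) = -1$, and put $t = \epsilon t_0$. Note that $\epsilon$ depends only on $a$ modulo $2$.

Let $h$ be a large odd integer. Apply (I) to $a, b$ with $(p,q) = (2h,2h-1)$, and then to the first two new outlets with $(p,q) = (h,1)$. The two moves produce
\[
\begin{array}{lll}
a' = b - 2ha, & b' = a + (2h-1)a', & z = 2ha - (2h-1)a', \\[2pt]
a'' = a + (h-1)a', \quad & b'' = a + ha', & z' = a' - a.
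\end{array}
\]
The outlets $a'', b''$ form a basis, their curves pass through $t_0$, and $a'' \equiv a$ modulo $2$. So we can repeat the construction with them in place of $a, b$. The outlets $z, z'$ also form a basis. They come from long edges and $\chi^z(\epsilon) = \chi^{z'}(\epsilon) = -1$, so their curves pass through $t$.

Write $u_j = \alpha a + \beta b$, so $\beta \neq 0$. The coefficient of $b''$ in $u_j$ is $\beta - (h-1)(\alpha + 2h\beta)$, which for large $h$ has the opposite sign to $\beta$. So, after one extra round if necessary, we may assume $\beta > 0$. Then
\[
u_j = pz + qz', \qquad \mbox{where } p = \alpha + (2h+1)\beta \mbox{ and } q = (2h-1)p + \beta.
\]
For large $h$ these integers are positive and distinct, and they are coprime because $u_j$ is primitive. Applying (II) to $z, z'$ produces the outlet $u_j$ with the required curve, along with $z' - pz$ and $z - qz'$. We treat the $u_j$ one after another in this way.

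It remains to check that no unintended edges are parallel. In the basis $a, a'$, the vectors $a', b', a'', b'', z, z'$ have slopes
\[
\infty, \quad 2h-1, \quad h-1, \quad h, \quad -1 + \tfrac{1}{2h}, \quad -1.
\]
The vectors $z' - pz$ and $z - qz'$ have distinct slopes strictly between the last two. All eight vectors are primitive and have slope at least $1/2$ in absolute value, so their first coordinates in the basis $a, b$ are at least $2h-2$ in absolute value. For large $h$, they are therefore parallel to none of the earlier edges or given vectors.
\end{proof}

A \emph{capped diagram} is a diagram with a chosen set of undistinguished unimodular triangles, called \emph{caps}, each having two edges that are parallel to no other edge of the diagram. A solution is \emph{normalized} if the polynomial of each cap has three equal coefficients. Let $\bM^0 \subset \bM$ be the closed subscheme of normalized solutions.

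To \emph{cap} a free edge is to attach a new cap to it with contact one. We can always do so, by taking the third vertex far away. Suppose the polynomial $f$ on the capped edge has no terms of height one above that edge. Then a normalized solution extends if and only if the two coefficients of $f$ on the edge are equal, and the extension is unique.

\begin{lemma} \label{caps}
For every capped diagram, there is a diagram whose solution scheme is equivariantly isomorphic to $\bM^0 \times T_1$.
\end{lemma}

\begin{proof}
To each of the two free edges of each white cap, attach a black triangle of height three with contact one. We use triangles equivalent to $\conv\{(0,0),(1,0),(3l+2,3)\}$, with $l$ large enough that the new edges are parallel to no others. Let $u_1, \ldots, u_r$ be the free edge vectors of these triangles and of the black caps, and let $\Phi$ consist of all other edge vectors. Add the diagram of Lemma~\ref{frame}, taking the contact along $u_j$ to be the height of the corresponding triangle.

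The solution scheme of the union maps equivariantly to $T_1$, so it is the product of $T_1$ with the fiber over $t = 1$. In this fiber the segments have polynomials $1 + \chi^{u_j}$. By Lemma~\ref{rows}, the contacts along the $u_j$ say exactly that each of the black triangles in question carries a trinomial with equal coefficients. The contacts with the white caps then say that these also have equal coefficients. So the fiber is $\bM^0$.
\end{proof}

Call an edge $[v,v']$ of a two-dimensional polygon $P$ a \emph{base} if some linear function attains its minimum on $P$ only at $v$ and its maximum only at $v'$. Every edge of a triangle is a base.

\begin{lemma} \label{tests}
Let $P$ be an undistinguished polygon in a capped diagram that is not a cap and has a free base. Let $\Omega_0$ and $\Omega_1$ be disjoint sets of lattice points of $P$, with every vertex in $\Omega_1$. Then there is a larger capped diagram whose scheme of normalized solutions maps isomorphically onto the closed subscheme of $\bM^0$ on which the coefficients of the polynomial $f$ of $P$ vanish on $\Omega_0$ and are all equal on $\Omega_1$. The other free edges remain free.
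\end{lemma}

\begin{proof}
Let $[v,v']$ be the base, and scale $f = \sum f_u \chi^u$ so that $f_v = 1$. Fix a lattice point $u \neq v, v'$ of $P$. We first show how to impose one of the conditions $f_u = 0$ and $f_u = 1$.

Choose affine lattice coordinates $(s,h)$ with origin $u$, such that $h$ is minimized on $P$ at $v$ and maximized at $v'$, and such that the values of $h$ at distinct lattice points of $P$ differ by at least $8$. Any sufficiently long primitive $h$ near a general admissible direction will do. Choose the sign of $s$ so that $P$ lies to the left of its base.

We will use the following observation. Given three lattice points, and six consecutive horizontal lattice lines that miss them, one of the lines contains a two-sided arithmetic progression of points whose differences with all three points are primitive. To see this, choose classes modulo $2$ and $3$ different from those of the three points; this selects the line. For each larger prime that divides one of the three differences in $h$, choose a class for $s$ different from those of the three points. The step of the resulting progression is bounded in terms of the differences in $h$.

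Using the observation three times, for large $\lambda$ we can choose lattice points
\[
\begin{array}{ll}
z_1 = (-\lambda + O(1), \ h_1), & h(v) - 6 \leq h_1 \leq h(v) - 1, \\[2pt]
z_3 = (\kappa \lambda + O(1), \ h_3), \qquad & 1 \leq h_3 \leq 6, \qquad \kappa = (h_3+1)/(|h_1|-1), \\[2pt]
z_2 = (\lambda^2 + O(1), \ h_2), & h(v) - 12 \leq h_2 \leq h(v) - 7,
\end{array}
\]
in this order, so that $z_1$ has primitive differences with $v, v', u$, the point $z_3$ with $z_1, u$, and the point $z_2$ with $v', z_1, z_3$. Here $0 < \kappa \leq 7/8$, and $\kappa$ is chosen so that the line $z_1z_3$ converges to $h = -1$ on bounded sets. Put
\[
Q_1 = \conv\{v,v',z_1\}, \qquad Q_2 = \conv\{v',z_1,z_2\}.
\]
To impose $f_u = 0$, put $Q_3 = \conv\{z_1,z_2,z_3\}$. To impose $f_u = 1$, put $Q_3 = \conv\{z_1,z_2,z_3,u\}$. For large $\lambda$, the following hold.
\begin{enumerate}
\item $P \subset Q_1 \subset Q_2$ and $Q_3 \subset Q_2$.
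\item The lattice points of $P$ that are no higher than $z_3$ above the edge $[z_1,z_2]$ are those with $h \leq 0$, since this edge has slope $O(\lambda^{-2})$.
\item The triangle $\conv\{z_1,z_2,z_3\}$ contains in its interior the lattice points of $P$ with $h < 0$, and does not contain $u$.
\item The new edges are not parallel to each other or to old edges. Indeed, they are primitive, distinct up to sign, and arbitrarily long.
\end{enumerate}

Attach $Q_1$ to $P$ along $[v,v']$, then $Q_2$ to $Q_1$ along $[v',z_1]$, and then $Q_3$ to $Q_2$ along $[z_1,z_2]$. Take the three contacts to be the heights of $z_1$, $z_2$ and $z_3$ above these edges. By Lemma~\ref{rows}, the contact conditions say that the new polynomials are
\begin{align*}
g_1 &= f + \mu_1 \chi^{z_1}, \\
g_2 &= f + \mu_1 \chi^{z_1} + \mu_2 \chi^{z_2}, \\
g_3 &= \sum_{h(u') \leq 0} f_{u'} \chi^{u'} + \mu_1 \chi^{z_1} + \mu_2 \chi^{z_2} + \mu_3 \chi^{z_3},
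\end{align*}
for some units $\mu_i$. By (3), $g_3$ has Newton polygon $Q_3$ exactly when $f_u = 0$ in the first case, and exactly when $f_u$ is a unit in the second.

Now cap $[v,z_1]$ and all free edges of $Q_3$. The horizontal length of each of these edges tends to infinity with $\lambda$. The vertical distance from its line to each other exponent in $g_1$ or $g_3$, respectively, stays bounded away from zero. The height is the product of these two numbers, so there are no terms of height one. The caps therefore impose $\mu_1 = \mu_2 = \mu_3 = 1$, and also $f_u = 1$ in the second case. So we have imposed the desired condition and introduced no parameters. The new polygons are attached in a tree, so the coloring extends.

The triangle $Q_2$ has the free base $[z_2,v']$. Its polynomial $g_2$ has coefficient $1$ at $z_2$ and agrees with $f$ on $P$. We may therefore repeat the construction with $Q_2, g_2, z_2$ in place of $P, f, v$, until all points of $\Omega_0 \cup \Omega_1$ other than the original $v$ and $v'$ have been treated. There is at least one such point. Finally, cap the last edge $[z_2,v']$. As before there are no terms of height one, so this imposes $f_{v'} = 1$.
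\end{proof}

\begin{proof}[Proof of Proposition~\ref{scheme to diagram}]
Write $S$ as the complement of the locus $a_1 = \cdots = a_s = 0$ in an affine scheme of finite type. As in the proofs of Mn\"ev's theorem \cite{Lafforgue, LeeVakil}, we introduce a variable for each step in evaluating the defining equations. The affine scheme then has coordinates $a_0, \ldots, a_r$, subject to $a_0 = a_{s+1} = 1$ and to relations, numbered $e = 1, \ldots, E$, of the two types
\[
\sum_{i \in J} a_i = 0 \qquad \mbox{and} \qquad a_k = a_ia_j \quad (0 < i, j < k).
\]
Put $\alpha_i = 3^i - 1$ and $G = \sum a_i x^{\alpha_i}$. For a relation $e$ of the first type, put $H_e = \sum_{i \in J} x^{-\alpha_i}$, so that the constant term of $GH_e$ is $\sum_{i \in J} a_i$. For a relation of the second type, take a new variable $b_e$ and put
\[
H_e = b_e + x^{-\alpha_j} + x^{\alpha_i - \alpha_k}.
\]
Neither $\alpha_k - \alpha_i$ nor $\alpha_i + \alpha_j$ is an exponent of $G$. So the coefficients of $1$ and $x^{\alpha_i}$ in $GH_e$ are $b_e + a_j$ and $b_ea_i + a_k$, and they vanish exactly when $b_e = -a_j$ and $a_k = a_ia_j$. Let
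\[
H = 1 + \sum_{e=1}^E x^{3e\alpha_r} H_e.
\]
The products of $G$ with the summands of $H$ have disjoint supports. Hence the affine scheme is defined, in the variables $a_i$ and $b_e$, by $a_0 = a_{s+1} = 1$ and the vanishing of certain specified coefficients of $GH$.

Let $\ell = \alpha_{s+1}$, and choose an even integer $m > 2(3E+1)\alpha_r$. Consider the polygons
\begin{align*}
P_g &= \conv\{(0,0), (m+1,-1), (0,1)\}, \\
P_f &= \conv\{(0,0), (m,-1), (m+1,2), (0,1)\}, \\
P_- &= \conv\{(0,0), (m,-1), (\ell,0), (\ell-m,1)\}, \\
P_+ &= \conv\{(0,0), (\ell-m,1)\}.
\end{align*}
The polygons $P_g$ and $P_f$ share the edge vector $(0,-1)$, where we prescribe contact $m$. The polygons $P_f$ and $P_-$ share $(m,-1)$, where we prescribe contact $\ell$. The polygons $P_+$ and $P_-$ share the two edge vectors $\pm(\ell-m,1)$, and we add a cap along each, with contact one. No other edge vectors are shared, so this is a capped diagram.

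The triangle $P_g$ has a free base, and $[(m,-1),(m+1,2)]$ is a free base of $P_f$. Applying Lemma~\ref{tests} to both, we restrict to the normalized solutions in which
\[
g = G + y + x^{m+1}y^{-1}, \qquad f = K + yH + x^my^{-1} + x^{m+1}y^2.
\]
Here $G$ and $H$ have the forms above, with $a_0 = a_{s+1} = 1$ and the other variables arbitrary. The polynomial $K = \sum K_ix^i$ has degree less than $m$ and constant term $1$, and its specified coefficients vanish.

Along the vertical edge, the branch of $g$ is $y = -G + O(x^{m+1})$. On this branch,
\[
f = K - GH - x^m + O(x^{m+1}).
\]
So $f$ and $g$ have contact $m$ if and only if $K = GH$. This imposes exactly the equations of the affine scheme. It also gives $K \equiv G$ modulo $x^{\ell+1}$.

Next, put $\eta = x^my^{-1}$ and write
\[
f_- = 1 + \gamma_1x + \cdots + \gamma_\ell x^\ell + \gamma'\eta + \gamma''x^\ell\eta^{-1}.
\]
Along the common edge of $P_f$ and $P_-$, the branch of $f$ is $\eta = -K + O(x^m)$. So contact $\ell$ means that $\gamma' = 1$, that $\gamma_i = K_i$ for $i < \ell$, and that $\gamma_\ell - \gamma'' - 1$ is a unit. Since the $\alpha_i$ are even, $\gamma_1 = \gamma_{\ell-1} = 0$. Hence $f_-$ has no terms of height one above the two capped edges, and the caps impose exactly $\gamma'' = \gamma_\ell = 1$ and $f_+ = 1 + x^{\ell-m}y$. The unit condition is then automatic, and
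\[
f_- = (1 + \eta) f_+ + \sum_{i=1}^s a_ix^{\alpha_i}.
\]
Over a field, $f_+$ is irreducible and divides no nonzero polynomial in $x$. So condition (b) says that $a_1, \ldots, a_s$ do not all vanish. Therefore $\bM^0 \cong S$, and the proposition follows from Lemma~\ref{caps}.
\end{proof}

\section{Universality for tropical realization spaces}

Recall that a subvariety of $T$ is invariant under a subtorus if and only if its tropicalization is invariant under the corresponding linear subspace \cite[Lemma~5.2]{KP}.

\begin{proof}[Proof of Theorem~\ref{universal}]
Suppose $S$ is nonempty. Propositions~\ref{scheme to diagram} and \ref{diagram to fan} give a weighted fan with $\bR_{\Delta,w} \cong S \times T_1 \times T_2$. Translating the subscheme $S \times \{1\}$ defines an equivariant morphism $S \times T \rightarrow \bR_{\Delta,w}$. It is a morphism of $T_2$-torsors over $S \times T_1$, and hence is an isomorphism.

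If $S$ is empty, take the fan of $\P^2$ in a coordinate plane, with all weights equal to two. A subvariety whose tropicalization is supported on this plane is a coset of a subtorus and has weights one, so there are no realizations.
\end{proof}

We conclude by determining the dimensions in which universality holds.

\begin{proof}[Proof of Theorem~\ref{range}]
For (1), we start from Theorem~\ref{universal} and use two operations. First, regard $\Delta$ as a fan in $N_\RR \oplus \RR$, so that its toric variety becomes $X(\Delta) \times \G_m$. Every function on a family of tropical realizations comes from the base, so this multiplies the realization space by $\G_m$.

Second, replace $\Delta$ by its product with the fan of $\P^1$. We claim that $Y \mapsto Y \times \P^1$ is an isomorphism of realization spaces. It is clearly injective on points. Let $Y'$ be a family of realizations of the product over a finite local ring $A$. Its special fiber is invariant under $\G_m$, and hence is the product of $\P^1$ with a realization of $(\Delta,w)$. By the fiberwise criterion, $Y'$ is flat over $\P^1_A$, so it defines a morphism $\P^1_A \rightarrow \bR_{\Delta,w}$. By Theorem~\ref{quasi-affine} this factors through $\Spec A$. So $Y'$ is a product, which proves the claim. Applying the first operation $n-d-2$ times and the second $d-2$ times gives (1).

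For (2), the cases $d = 0$ and $d = n$ are trivial. If $d = n-1$, a realization is cut out by a geometrically irreducible Laurent polynomial, and its Newton polytope determines the tropicalization. Any lift to characteristic zero with the same support is again geometrically irreducible, and so is a realization.

Suppose $d = 1$. List the primitive generators $v_1, \ldots, v_r$ of the rays, each repeated according to its weight. Their sum is zero, since the fan is realizable. If they span a line, then the realizations are cosets of a subtorus, and these exist in every characteristic. Otherwise, choose general complex numbers $z_j$. The map $z \mapsto \prod (z-z_j)^{v_j}$ extends to a morphism $\P^1 \rightarrow X(\Delta)$, under which the boundary pulls back to the reduced divisor $\sum z_j$. The points $z_j$ with $v_j = v_1$ are sent to their orbit by the map $z \mapsto \prod (z-z_l)^{\overline v_l}$, where $\overline v_l$ is the class of $v_l$ in $N/\Z v_1$. This map is nonconstant and does not depend on those $z_j$, so they have distinct images. Hence the fiber through $z_1$ is a reduced point, and $\P^1$ maps birationally onto its image. The image is a realization in characteristic zero, as required.
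\end{proof}

\begin{thebibliography}{Mn\"e88}

\bibitem[Art69]{Artin}
M.~Artin, \emph{Algebraization of formal moduli.~I}, Global Analysis (Papers in Honor of K.~Kodaira), Univ. Tokyo Press, 1969, pp.~21--71.

\bibitem[BG84]{BG}
R.~Bieri and J.~Groves, \emph{The geometry of the set of characters induced by valuations}, J. Reine Angew. Math. \textbf{347} (1984), 168--195.

\bibitem[Eis95]{Eisenbud}
D.~Eisenbud, \emph{Commutative algebra with a view toward algebraic geometry}, Graduate Texts in Mathematics, vol.~150, Springer, 1995.

\bibitem[Ful98]{Fulton}
W.~Fulton, \emph{Intersection theory}, second ed., Springer, 1998.

\bibitem[Kat10]{Katz}
E.~Katz, \emph{Tropical realization spaces for polyhedral complexes}, arXiv:1008.1836.

\bibitem[KM76]{KM}
F.~Knudsen and D.~Mumford, \emph{The projectivity of the moduli space of stable curves.~I. Preliminaries on ``det'' and ``Div''}, Math. Scand. \textbf{39} (1976), 19--55.

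\bibitem[Knu71]{Knutson}
D.~Knutson, \emph{Algebraic spaces}, Lecture Notes in Mathematics, vol.~203, Springer, 1971.

\bibitem[KP09]{KP}
E.~Katz and S.~Payne, \emph{Realization spaces for tropical fans}, arXiv:0909.4582.

\bibitem[Laf03]{Lafforgue}
L.~Lafforgue, \emph{Chirurgie des grassmanniennes}, CRM Monograph Series, vol.~19, Amer. Math. Soc., 2003.

\bibitem[LV12]{LeeVakil}
S.~H. Lee and R.~Vakil, \emph{Mn\"ev--Sturmfels universality for schemes}, arXiv:1202.3934.

\bibitem[Mn\"e88]{Mnev}
N.~Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Topology and Geometry: Rohlin Seminar, Lecture Notes in Mathematics, vol.~1346, Springer, 1988, pp.~527--543.

\bibitem[PS98]{PS}
I.~Peeva and B.~Sturmfels, \emph{Syzygies of codimension 2 lattice ideals}, Math. Z. \textbf{229} (1998), 163--194.

\bibitem[Tev07]{Tevelev}
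J.~Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. \textbf{129} (2007), 1087--1104.

\bibitem[Vak06]{Vakil}
R.~Vakil, \emph{Murphy's law in algebraic geometry: badly-behaved deformation spaces}, Invent. Math. \textbf{164} (2006), 569--590.

\end{thebibliography}

\end{document}
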